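\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}
\title{Coded Caching with Private Demands\\ without Virtual Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded caching with private demands, each of $K$ cache-aided users requests $L$ out of $N$ files and must learn nothing about what the others request. The main theorem of Wan and Caire states that this is possible with $L$ times the load of the Maddah-Ali--Niesen (MAN) scheme for $U=K\binom{N}{L}$ users. Their proof, like the shorter one of Kamath, runs the MAN scheme on a population of virtual users and hides the real users among them. We give a direct proof that uses neither virtual users nor the MAN scheme. A file is an alternating form, a user caches its contraction with a secret vector, and the server broadcasts $L$ sums of wedge products. Decodability is the definition of the wedge product, and privacy is a one-time pad.

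The proof gives more than the theorem: $U$ can be replaced by any integer $n\geq N+K$, so that fewer than $2^{N+K}$ subfiles suffice for every $L$. A short self-contained converse also recovers the order optimality theorem of Wan and Caire, with the factors $4$, $8$ and $22$ all replaced by $4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Brief Review of Coded Caching}
A server with $N$ files is connected through a shared link to $K$ users, each with a cache of $M$ files. The caches are filled in a \emph{placement phase}, before the demands are known. In the \emph{delivery phase}, one broadcast must satisfy all users. Its length, measured in files, is the \emph{load}. Maddah-Ali and Niesen (MAN)~\cite{MAN} split each file into $\binom{K}{t}$ subfiles and achieved the load $\frac{K-t}{t+1}$ at $M=tN/K$. Yu, Maddah-Ali and Avestimehr (YMA)~\cite{YMA} removed the redundant messages of this scheme. In both schemes a user must be told which subfiles each message combines, and this exposes the demands of the other users.

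\subsection{Existing Private Coded Caching Schemes}
Engelmann and Elia~\cite{EE} proposed hiding the demands by adding virtual users. Wan and Caire~\cite{WC} formulated the problem information-theoretically, with $L$ requests per user. Their main result~\cite[Theorem~2]{WC} is that, for $U=K\binom{N}{L}$, the memory-load pairs
\begin{equation}
\left(\frac{tN}{U},\ L\,\frac{U-t}{t+1}\right),\qquad t=1,\dots,U, \label{eq:WC}
\end{equation}
are achievable with perfect privacy. They add virtual users until every possible demand occurs $K$ times, run the MAN scheme for $U$ users, and randomly permute the subfiles, the terms of each message and the messages.

The simplest earlier proof that we know is due to Kamath~\cite{Kamath}, who obtained it independently for $L=1$; see also~\cite{GRKDK}. It has three layers.
\begin{enumerate}
\item Take a non-private scheme for $NK$ users, with its own proof of decodability.
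\item Give each real user a stack of $N$ virtual users, let it impersonate a random one of them, and assign demands to the stack by the cyclic shift that gives this virtual user the right file.
\item Observe that the shift is a one-time pad of the demand.
\end{enumerate}
Gurjarpadhye \emph{et al.}~\cite{GRKDK} reduced the size of the underlying system to $NK-K+1$ users. For general $L$, Lu \emph{et al.}~\cite{LLKL} used $K\min\{N,KL\}$ virtual users to obtain a different tradeoff, which is order optimal within a factor of $6$ at every memory size.

The privacy key scheme of Yan and Tuninetti~\cite{YT} has no virtual users. It masks the indicator vector of each demand with a random vector, and stores the corresponding combinations of subfiles as keys in the caches. These keys cost memory, and the scheme does not imply~\eqref{eq:WC}. For $N=K=2$ and $M=1$, for example, its load is $1$, while~\eqref{eq:WC} gives $2/3$.

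\subsection{Private Demands without Virtual Users}
\label{sub:toy}
The idea of this paper is already visible when $L=1$ and each user caches one bit of each file. Let the files be column vectors $F_1,\dots,F_N\in\FF_2^{n}$, where $n=K+N$. User $k$ has a random key $\sv_k\in\FF_2^N$. It forms $\uv_k=(\ev_k,\sv_k)\in\FF_2^K\times\FF_2^N$ and caches the $N$ bits $F_i^{\mathsf T}\uv_k$.

When user $k$ requests file $d_k$, the server announces the masked demand $\qv_k=\ev_{d_k}+\sv_k$. Put $\mathbf{a}_i=(q_{1,i},\dots,q_{K,i},\ev_i)$. Then $\mathbf{a}_i^{\mathsf T}\uv_k=q_{k,i}+s_{k,i}$ equals $1$ if $i=d_k$ and $0$ otherwise. The server sends the matrix
\[
P=\sum_{i=1}^N\big(F_i\mathbf{a}_i^{\mathsf T}+\mathbf{a}_iF_i^{\mathsf T}\big),
\qquad\text{for which}\qquad
P\uv_k=F_{d_k}+\sum_{i=1}^N\mathbf{a}_i\,(F_i^{\mathsf T}\uv_k).
\]
User $k$ knows the last sum, so it decodes $F_{d_k}$. The other demands enter the broadcast only in masked form. Since $P$ is symmetric with zero diagonal, it costs $\binom n2$ bits. We have thus achieved $(N/n,(n-1)/2)$, the MAN pair for $n$ users and $t=1$. The general proof replaces vectors by alternating $t$-forms.

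\subsection{Relation to Other Linear Constructions}
Several ingredients are borrowed. The use of a one-time pad is from~\cite{Kamath}, and its application to indicator vectors is from~\cite{YT}. Serving $L$ requests by $L$ combinations with MDS coefficients is from~\cite{WC}. That MAN delivery can serve linear combinations of files was shown in~\cite{LFR}, and combinations of MAN caches are used to save $K-1$ virtual users in~\cite{GRKDK}. For the hotplug problem, Tuninetti~\cite{Hotplug} represents files by polynomials and caches by restrictions to hyperplanes, which is similar in spirit to our description. To our knowledge, the new step is to put the key into the \emph{direction} along which a user caches, where it takes up no memory.

\subsection{Contributions}
\begin{itemize}
\item \textbf{A direct proof.} We prove~\cite[Theorem~2]{WC} for all $K$, $N$ and $L$. Of the three layers above, the second disappears, the first becomes the single identity~\eqref{eq:decode}, and only the one-time pad remains. The proof uses nothing beyond the linear algebra recalled in Section~\ref{sub:forms}. Our placement is coded, as the model of~\cite{WC} allows, whereas the virtual-user placements of~\cite{WC,Kamath} are uncoded.
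\item \textbf{A stronger statement.} The same proof gives~\eqref{eq:WC} with any $n\geq N+K$ in place of $K\binom NL$.
\item \textbf{The remaining results of~\cite{WC}.} The appendices, which the main proof does not need, reprove the order optimality theorems without quoting any converse bound. They also obtain the pairs of the MDS-based scheme from the same one-time pad.
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec:model} recalls the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:conclusion} concludes. The other proofs are in the appendices.

\subsection{Notation Convention}
We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$, and set $\binom ab=0$ for $a<b$. The $k$-th unit vector is $\ev_k$, with its length given by the context. A hat marks an omitted argument, and $0^0=1$.

\section{System Model and Related Results}
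\label{sec:model}

\subsection{System Model}
We use the $(K,N,M,L)$ model of~\cite{WC}, where $L\in[N]$ and $M\in[0,N]$. The files $F_1,\dots,F_N$ are independent, each consists of $B$ uniform bits, and $B$ is arbitrarily large.

\emph{Placement Phase.} The cache $Z_k$ of user $k$ consists of random metadata, shared only with the server, and of at most $MB$ bits computed from the files and this metadata.

\emph{Delivery Phase.} User $k$ requests a set $\dv_k$ of $L$ file indices. The demands $\DD=(\dv_1,\dots,\dv_K)$, the files and the collection of cache metadata are independent. The server broadcasts $X$, which consists of metadata and of a payload of at most $RB$ bits computed from the files and this metadata. All metadata have negligible length compared with $B$. Let $\DD_{\setminus k}$ be the demands of the users other than $k$. For every $k\in[K]$ we require
\begin{align}
H\big((F_i)_{i\in\dv_k}\,\big|\,X,Z_k,\dv_k\big)&=0, &&\text{(Decodability)}\label{eq:dec}\\
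I\big(\DD_{\setminus k};X,Z_k\,\big|\,\dv_k\big)&=0. &&\text{(Privacy)}\label{eq:priv}
\end{align}

\emph{Objective.} The pair $(M,R)$ is achievable if such a scheme serves every $\DD$. The optimal load at memory size $M$ is denoted by $R^\star$.

\subsection{Alternating Forms}
\label{sub:forms}
Let $\FF$ be a finite field of characteristic $2$. An \emph{alternating $t$-form} on $\FF^n$ is a multilinear function $f(\vv_1,\dots,\vv_t)$ that vanishes whenever two arguments are equal. In characteristic $2$ it does not depend on the order of its arguments. Given any basis, $f$ is therefore specified by its values on the $t$-subsets of the basis, and these $\binom nt$ values are arbitrary. For a linear form $\ell$, the \emph{wedge product} is
\begin{equation}
(\ell\wedge f)(\vv_0,\dots,\vv_t)=\sum_{a=0}^t\ell(\vv_a)\,f(\vv_0,\dots,\widehat{\vv_a},\dots,\vv_t).\label{eq:wedge}
\end{equation}
It is an alternating $(t+1)$-form: if $\vv_a=\vv_b$ with $a\neq b$, then terms $a$ and $b$ cancel and the others vanish.

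\section{Main Results}
\label{sec:results}
For a positive integer $n$, let $R_n=R_n(M)$ be the lower convex envelope of $(0,N)$ and the pairs
\begin{equation}
\left(\frac{tN}{n},\ L\,\frac{n-t}{t+1}\right),\qquad t\in[n].\label{eq:pairs}
\end{equation}

\begin{thm}[Wedge-product scheme]
\label{thm:main}
For every $n\geq N+K$ we have $R^\star\leq R_n$. The $t$-th pair in~\eqref{eq:pairs} is achieved with $\binom nt$ subfiles per file.
\end{thm}

The main theorem of Wan and Caire is the case $n=U$, apart from two cases in which there is nothing to hide.

\begin{thm}[Virtual-user bound {\cite[Theorem~2]{WC}}]
\label{thm:WC}
For all $K$, $N$ and $L$ we have $R^\star\leq R_U$, where $U=K\binom NL$.
\end{thm}

As a numerical illustration, take $(K,N,M,L)=(10,20,2,1)$. The pair~\eqref{eq:WC} has load $60/7\approx 8.57$ and uses $\binom{200}{20}>10^{27}$ subfiles. Theorem~\ref{thm:main} with $n=30$ gives load $6.75$ with $\binom{30}{3}=4060$ subfiles.

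The next result is proved in Appendix~\ref{app:order}. For $n=U$ it implies~\cite[Theorem~3]{WC}, where the factors are $4$ or $8$ for $L=1$ and $22$ for $L>1$.

\begin{thm}[Order optimality]
\label{thm:order}
Let $n=U$ or $n\geq N+K$. If $N\leq LK$ or $M\geq N/K$, then $R_n\leq4R^\star$. If $M\geq N/2$, then $R_n\leq 2R^\star$.
\end{thm}

The last result is proved in Appendix~\ref{app:large}. Together with Theorem~\ref{thm:order}, it covers~\cite[Theorems~4--6]{WC}.

\begin{thm}[Large memory size]
\label{thm:large}
For $t\in[0:K]$, let $m_t=2^{K-1}+\sum_{a=t}^{K-1}\binom{K-1}{a}$. The lower convex envelope of $(0,N)$ and the pairs
\begin{equation}
\left(\frac{2^{K-1}N}{m_t},\ \frac{L}{m_t}\sum_{a=t+1}^{K}\binom Ka\right),\ t\in[0:K],
\qquad\text{and}\qquad
\left(\frac{KN}{K+1},\ \frac{L}{K+1}\right)\label{eq:large}
\end{equation}
is achievable. Moreover, $R^\star=L(1-M/N)$ for $M\geq KN/(K+1)$.
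\end{thm}

\section{Coded Caching with Private Demands}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sub:main}
Fix $t\in[n]$ and distinct elements $\alpha_1,\dots,\alpha_N$ of a finite field $\FF$ of characteristic $2$. Read each file $F_i$ as $\binom nt$ symbols of $\FF$, that is, as an alternating $t$-form on $\FF^n$. Longer files are treated block by block, with the same metadata for all blocks.

\emph{Placement Phase.} The metadata of user $k$ is an independent uniform key $\sv_k\in\{0,1\}^N$. Put
\[
\uv_k=(\ev_k,\sv_k,\mathbf 0)\in\FF^K\times\FF^N\times\FF^{n-K-N}.
\]
For every $i\in[N]$, user $k$ caches the contraction $F_i(\uv_k,\cdot,\dots,\cdot)$.

\emph{Delivery Phase.} Let $\delta_{k,i}=1$ if $i\in\dv_k$, and $\delta_{k,i}=0$ otherwise. The metadata of the broadcast is the binary matrix $Q$ with entries $q_{k,i}=\delta_{k,i}+s_{k,i}$. It defines the linear forms
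\begin{equation}
\ell_i(\vv)=v_{K+i}+\sum_{h=1}^Kq_{h,i}v_h,\qquad\text{which satisfy}\qquad \ell_i(\uv_k)=s_{k,i}+q_{k,i}=\delta_{k,i}.\label{eq:ell}
\end{equation}
The payload consists of the $L$ alternating $(t+1)$-forms
\[
P_j=\sum_{i=1}^N\alpha_i^{\,j}\;\ell_i\wedge F_i,\qquad j\in[0:L-1].
\]

\emph{Decodability.} Setting $\vv_0=\uv_k$ in~\eqref{eq:wedge} and using~\eqref{eq:ell} gives
\begin{equation}
P_j(\uv_k,\vv_1,\dots,\vv_t)=\sum_{i\in\dv_k}\alpha_i^{\,j}F_i(\vv_1,\dots,\vv_t)
+\sum_{i=1}^N\sum_{a=1}^t\alpha_i^{\,j}\ell_i(\vv_a)\,F_i(\uv_k,\vv_1,\dots,\widehat{\vv_a},\dots,\vv_t).\label{eq:decode}
\end{equation}
User $k$ computes the double sum from its cache and $Q$. It thus learns $\sum_{i\in\dv_k}\alpha_i^{\,j}F_i$ for all $j\in[0:L-1]$. This is an invertible Vandermonde system in its $L$ requested files.

\emph{Privacy.} Condition on any value of $\DD$. The files, the key $\sv_k$ and the rows of $Q$ other than row $k$ are then independent and uniform, since each of these rows is masked by its own key. Row $k$ is determined by $\sv_k$ and $\dv_k$. So the distribution of $(F_1,\dots,F_N,\sv_k,Q)$ depends on $\DD$ only through $\dv_k$. As $(X,Z_k)$ is a function of this tuple,~\eqref{eq:priv} holds.

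\emph{Performance.} Extend $\uv_k$ to a basis. The contraction of $F_i$ is specified by the values of $F_i$ on the $\binom{n-1}{t-1}$ subsets of size $t$ of this basis that contain $\uv_k$. Each $P_j$ consists of $\binom{n}{t+1}$ symbols. Hence
\[
M=N\frac{\binom{n-1}{t-1}}{\binom nt}=\frac{tN}{n},\qquad R=L\frac{\binom{n}{t+1}}{\binom nt}=L\,\frac{n-t}{t+1}.
\]
The pair $(0,N)$ is achieved by sending the library. The envelope follows by memory-sharing with the same keys and the same $Q$, which leaves the privacy argument unchanged.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:WC}}
If $K\geq2$ and $L<N$, then $U\geq KN\geq N+K$, and Theorem~\ref{thm:main} applies with $n=U$.

If $K=1$ or $L=N$, then~\eqref{eq:priv} holds trivially, and exactly $L$ files are requested in total. Let all users cache the same fraction $M/N$ of each file, and send the rest of the requested files. The load $L(1-M/N)$ is linear in $M$. It is at most $N$ at $M=0$, and it equals $L\frac{U-t}{U}\leq L\frac{U-t}{t+1}$ at $M=tN/U$. So it is at most $R_U$.\hfill$\blacksquare$

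\begin{rem}
The privacy argument remains valid if the files are fixed and $k$ is replaced by a set of users. The scheme is therefore private against colluding users, in the sense of~\cite{YT}.
\end{rem}

\begin{rem}
Two further savings are available. First, restrict the parity of the keys, as in~\cite{YT}, by drawing $\sv_k$ uniformly among the vectors of even weight. Row $k$ of $Q$ is then uniform among the vectors whose weight has the parity of $L$, whatever $\dv_k$ is, so privacy is preserved. All $\uv_k$ now lie in the hyperplane $v_{K+1}+\dots+v_{K+N}=0$ of $\FF^{K+N}$, and we may take the files to be forms on this hyperplane. Thus Theorem~\ref{thm:main} also holds for $n=N+K-1$.

Second, $P_j$ vanishes when all its arguments lie in the common kernel of $\ell_1,\dots,\ell_N$. This kernel is determined by $Q$ and has dimension at least $n-N$. In a basis that contains $n-N$ vectors of the kernel, $\binom{n-N}{t+1}$ symbols of $P_j$ are zero and need not be sent. The load becomes
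\[
L\,\frac{\binom{n}{t+1}-\binom{n-N}{t+1}}{\binom nt}.
\]
For $L=1$ this yields the YMA tradeoff for $N+K-1$ users, compared with $NK-K+1$ users in~\cite{GRKDK}.
\end{rem}

\section{Conclusions}
\label{sec:conclusion}
Virtual users hide a demand by letting a user take one of a short list of caches, and the list needs an entry for every possible demand. When caches are indexed by vectors, $N$ extra coordinates provide $2^N$ caches per user, which is enough to mask any subset of the library. This gives the theorem of Wan and Caire from one identity and a one-time pad, with $N+K$ in place of $K\binom NL$. We have not treated order optimality for $N>LK$ and $M<N/K$, which was left open in~\cite{WC} and is settled in~\cite{GRKDK,LLKL}.

\appendices

\section{Proof of Order Optimality Results}
\label{app:order}
Let $p=M/N$ and $\mu=\max\{p,L/N\}$.

\emph{Converse.} We use a cut-set bound in which the choice of the requested files is optimized. Bounds of this kind appear in~\cite{WLG,WSW} for $L=1$, and a converse for general $L$ is given in~\cite{LLKL}.

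\begin{lem}
\label{lem:cut}
For every integer $r$ with $1\leq r\leq\min\{K,N/L\}$, we have $R^\star\geq rL(1-rp)$.
\end{lem}
\begin{IEEEproof}
Let $Z=(Z_1,\dots,Z_r)$ and $c_i=I(F_i;Z\,|\,F_1,\dots,F_{i-1})$. Then $\sum_ic_i\leq H(Z)\leq rMB$, up to the negligible metadata. Let $\Tc$ index the $rL$ smallest of the $c_i$, and write $F_\Tc=(F_i)_{i\in\Tc}$. Since the files are independent, conditioning on further files cannot decrease the information between $F_i$ and $Z$. The chain rule therefore gives
\[
I(F_\Tc;Z)\leq\sum_{i\in\Tc}c_i\leq\frac{rL}{N}\,rMB=r^2LpB.
\]
Fix demands in which users $1,\dots,r$ together request $\Tc$. By~\eqref{eq:dec},
\[
rLB=I(F_\Tc;X,Z)\leq H(X)+I(F_\Tc;Z)\leq RB+r^2LpB,
\]
which is the claim.
\end{IEEEproof}

\emph{Achievability.} We show that
\begin{equation}
R_n\leq L(1-p)/\mu.\label{eq:upper}
\end{equation}
The chord from $(0,N)$ to $(N,0)$ gives $R_n\leq N(1-p)$. For $p>0$, average the pairs~\eqref{eq:pairs} and $(0,N)$ with binomial weights, as in decentralized caching~\cite{decentralized}. The pair $(0,N)$ plays the role of $t=0$. This is legitimate because $N\leq Ln$, which for $n=U$ follows from $L\binom NL=N\binom{N-1}{L-1}$. The average memory size is $pN$, so
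\[
R_n\leq\sum_{t=0}^n\binom ntp^t(1-p)^{n-t}L\frac{n-t}{t+1}
=L\frac{1-p}{p}\sum_{t=0}^{n-1}\binom{n}{t+1}p^{t+1}(1-p)^{n-t-1}\leq L\frac{1-p}{p}.
\]
The two bounds together give~\eqref{eq:upper}.

\emph{Comparison.} If $\mu\geq1/2$, and in particular if $M\geq N/2$, then Lemma~\ref{lem:cut} with $r=1$ gives $R^\star\geq L(1-p)\geq R_n/2$.

Now let $\mu<1/2$, and assume that $N\leq LK$ or $M\geq N/K$, which means that $\mu\geq1/K$. Let $r$ be an integer nearest to $1/(2\mu)$. Then $1\leq r\leq1/\mu\leq\min\{K,N/L\}$. Also $|2r\mu-1|\leq\mu$, so that
\[
4r\mu(1-r\mu)=1-(2r\mu-1)^2\geq1-\mu^2\geq1-\mu.
\]
The function $\frac{1-rx}{1-x}=r-\frac{r-1}{1-x}$ is non-increasing on $[0,1)$, and $p\leq\mu$. Hence Lemma~\ref{lem:cut} and~\eqref{eq:upper} give
\[
R^\star\geq rL(1-rp)\geq L(1-p)\,\frac{r(1-r\mu)}{1-\mu}\geq\frac{L(1-p)}{4\mu}\geq\frac{R_n}{4}.
\]
This proves Theorem~\ref{thm:order}.\hfill$\blacksquare$

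\section{Proof of Theorem~\ref{thm:large}}
\label{app:large}
We keep the keys, the matrix $Q$ and the elements $\alpha_i$ of Section~\ref{sub:main}, with $|\FF|\geq\max\{N,2^K\}$. In both schemes below, $Z_k$ is a function of the files and $\sv_k$, and $X$ is a function of the files and $Q$. Privacy and memory-sharing therefore follow exactly as before.

\emph{The pairs indexed by $t$.} This is the MDS-based scheme of~\cite{WC}, with translations in place of its random permutations. Split $F_i$ into $m_t$ symbols and encode them by a $(2^K,m_t)$ Reed--Solomon code into symbols $f_i(\yv)$, $\yv\in\FF_2^K$. User $k$ caches the $2^{K-1}$ symbols $f_i(\yv)$ with $y_k=1+s_{k,i}$. Let $\qv^i$ be column $i$ of $Q$. For every $\yv$ of Hamming weight greater than $t$, the server sends
\[
\sum_{i=1}^N\alpha_i^{\,j}f_i(\yv+\qv^i),\qquad j\in[0:L-1].
\]
If $y_k=1$, then coordinate $k$ of $\yv+\qv^i$ is $1+s_{k,i}+\delta_{k,i}$. So user $k$ holds $f_i(\yv+\qv^i)$ exactly when $i\notin\dv_k$, and it solves a Vandermonde system for the other $L$ symbols. There are $m_t-2^{K-1}$ such $\yv$, and they give distinct uncached symbols of each requested file. The user then has $m_t$ symbols of each of these files and decodes them. Counting symbols gives the first family in~\eqref{eq:large}.

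\emph{The last pair.} Read $F_i$ as a vector in $\FF^{K+1}$. Put $\uv_{k,i}=(\ev_k,s_{k,i})$ and $\lambda_i(\vv)=v_{K+1}+\sum_{h=1}^Kq_{h,i}v_h$, so that $\lambda_i(\uv_{k,i})=\delta_{k,i}$. User $k$ caches $F_i$ modulo the line spanned by $\uv_{k,i}$, which takes $K$ symbols per file. The server sends the $L$ symbols $\sum_i\alpha_i^{\,j}\lambda_i(F_i)$, $j\in[0:L-1]$. If $i\notin\dv_k$, the cache determines $\lambda_i(F_i)$, so user $k$ can solve for $\lambda_i(F_i)$, $i\in\dv_k$. For these $i$ we have $\lambda_i(\uv_{k,i})=1$, so $\lambda_i(F_i)$ and the cache determine $F_i$.

\emph{Optimality.} Memory-sharing between the last pair and $(N,0)$ gives the load $L(1-M/N)$ for $M\geq KN/(K+1)$. This meets Lemma~\ref{lem:cut} with $r=1$.\hfill$\blacksquare$

Since $K+1\leq2K$ and $K\leq2^{K-1}$, this range contains both the additional pair $\big(\frac{2K-1}{2K}N,\frac{L}{2K}\big)$ of~\cite[Theorem~4]{WC} and the range of~\cite[Theorem~6]{WC}. Finally, the pair with $t=0$ has $M=N/2$ and load less than $L$. Memory-sharing with $(N,0)$ gives a load of at most $2L(1-M/N)\leq2R^\star$ for $M\geq N/2$, which is the claim of~\cite[Theorem~5]{WC} for the MDS-based scheme.

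\end{document}
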